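\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\re}{Re}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title[Linearized flow at homogeneous solitons]{Spectrum and analyticity of linearized Ricci flow at homogeneous solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $L^p$ spectrum of the linearized, normalized Ricci flow at every nilsoliton and at every unimodular solvsoliton with abelian nilradical. It is the half-plane $\re\lambda\leq-\tr D/p$, where $D$ is the soliton derivation, and the semigroup decays at exactly the corresponding rate. We also show that the semigroup of a homogeneous expanding soliton is not analytic on any weighted Lebesgue, Sobolev, or H\"older space, unless the metric is the product of an Einstein metric and a flat one. The first result gives the optimal form of a theorem of Guenther, Isenberg, and Knopf. The second answers, in the negative, the question of analyticity that they left open.
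\end{abstract}
\maketitle

\section{Introduction}

In \cite{GIK}, Guenther, Isenberg, and Knopf view an expanding Ricci soliton $(\M^n,g,X,\alpha)$ as a stationary point of a modified Ricci flow. After a DeTurck correction, the linearized flow is $\partial_\tau h=Lh$, where
\begin{equation}\label{L}
Lh=\Delta_\ell h-\mathcal{L}_Xh-\alpha h
\end{equation}
and $\Delta_\ell$ is the Lichnerowicz Laplacian. For the $\mathrm{nil}^3$, $\mathrm{sol}^3$, and $\mathrm{nil}^4$ solitons, they prove that $L$ generates a $C_0$ semigroup on $L^2$ and has no spectrum in $\re\lambda>-\omega$. Their values of $\omega$ are $1/2$, $(5-\sqrt{17})/2$, and $0.0057$, respectively. They leave open whether the semigroup is analytic, a property needed to apply the stability theorem of Da Prato and Lunardi \cite{DPL}.

Jablonski, Petersen, and Williams \cite{JPW1,JPW2} later proved an inequality $(Lh,h)\leq-\omega\|h\|^2$ with some $\omega>0$ for many more solitons, among them all nilsolitons of step two or of dimension at most six. Williams and Wu \cite{WW} studied dynamical stability by maximal regularity. For non-Einstein solitons they work in H\"older spaces over a fixed ball, where $X$ is bounded. These papers neither locate the spectrum of $L$ nor decide analyticity on the complete manifold. This note addresses both problems.

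Our first result, Theorem~\ref{Sharp}, applies to all nilsolitons, to all unimodular solvsolitons with abelian nilradical, and to their products. Write $\Rc=-\frac{\alpha}{2}I+D$, with $D$ a derivation. We prove that for $1\leq p\leq\infty$,
\[
\operatorname{spec}_{p}(L)=\Bigl\{\re\lambda\leq-\frac{\tr D}{p}\Bigr\}
\qquad\text{and}\qquad
e^{-\tau\tr D/p}\leq\|e^{\tau L}\|_{p\to p}\leq Ce^{-\tau\tr D/p}.
\]
So the optimal values of $\omega$ in the three examples are $2$, $2$, and $5$. In general, no inequality of the form $(Lh,h)\leq-\omega\|h\|^2$ can give the true rate. For $\mathrm{nil}^3$, the best constant in that inequality is $7/4$. (See Remark~\ref{Energy}.)

Our second result, Theorem~\ref{NotAnalytic}, applies to every homogeneous expanding soliton and every choice of $X$. If $e^{\tau L}$ is analytic for some weighted $L^p$, $W^{k,p}$, or $C^{k,\theta}$ norm, then $\M^n$ is the product of an Einstein manifold and a Euclidean space. The weight may be any positive continuous function. Conversely, each such product has a soliton field and a weight for which the semigroup is analytic. It was observed in \cite{GIK} that no weight makes $L$ self adjoint in their examples. We find that no weight makes its semigroup analytic, either.

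The scalar counterpart of $L$ is the Ornstein--Uhlenbeck operator, whose spectrum on $L^p(\R^n)$ was determined by Metafune \cite{Metafune} and by Fornaro, Metafune, Pallara, and Schnaubelt \cite{FMPS}. We borrow from that theory the idea that the drift alone produces spectrum at large scales. The analogy does not extend to analyticity, since weights do restore analyticity for many scalar operators with nongradient drift \cite{MPRS}. The closest geometric precedent for our upper bound is Bamler's $L^1$ estimate for heat kernels of vector bundles over symmetric spaces \cite{Bamler}.

Section~\ref{Background} reviews the structure of homogeneous expanding solitons. In Section~\ref{Linear}, we write $L$ in an invariant frame and prove a Bochner identity. Section~\ref{Spectra} determines the spectrum, and Section~\ref{Semigroups} treats analyticity. We have not been able to extend Theorem~\ref{Sharp} to all unimodular solvsolitons, and Section~\ref{Open} explains what is missing.

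\section{Background}\label{Background}

\subsection{Ricci soliton structures}

An expanding soliton $(\M^n,g,X,\alpha)$ consists of a complete metric $g$, a complete vector field $X$, and a constant $\alpha>0$ satisfying
\begin{equation}\label{Soliton}
2\Rc+\alpha g+\mathcal{L}_Xg=0 .
\end{equation}
We always assume that $g$ is homogeneous, and we set $d=\alpha/2$.

Pulling back by the flow of $X$ and rescaling turns $\partial_\tau h=Lh$ into the Lichnerowicz heat equation along a self similar Ricci flow. That flow has bounded geometry on compact time intervals. Hence each $h\in L^p$ gives rise to a unique solution $e^{\tau L}h$ that is bounded in $L^p$ on such intervals. By the maximum principle,
\begin{equation}\label{Max}
\sup|e^{\tau L}h|\leq e^{C\tau}\sup|h|,
\end{equation}
where $C$ depends only on $g$.

For $p<\infty$, let $\X_p$ be the space of complex symmetric $2$-tensor fields in $L^p$. Let $\X_\infty$ be the space of continuous ones that vanish at infinity. Then $e^{\tau L}$ is a $C_0$ semigroup on $\X_p$. Its generator is $L$ with the maximal domain $\{h\in\X_p:Lh\in\X_p\}$, because uniqueness of solutions makes $\lambda-L$ injective on that domain for large $\lambda$. In particular, for $p=2$ this is the semigroup of \cite{GIK}. We denote the spectrum of the generator by $\operatorname{spec}_p(L)$.

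\subsection{Expanding homogeneous solitons}

The following statement combines \cite[Corollary~B]{BL} with the structure theory in \cite{Lauret11}. (See also \cite{Heber,Lauret01}.) We identify symmetric $2$-tensors with endomorphisms.

\begin{theorem}[B\"ohm--Lafuente, Lauret]\label{Structure}
A homogeneous expanding soliton is isometric to a simply connected solvable Lie group $S$ with a left-invariant metric of the following kind. Its Lie algebra is an orthogonal sum $\fs=\fa\oplus\fn$, where $\fn$ is the nilradical. One has $\Rc_{\fn}=-dI+D_{\fn}$ for a positive definite derivation $D_{\fn}$ of $\fn$. The subalgebra $\fa$ is abelian and acts on $\fn$ by symmetric derivations that commute with $D_{\fn}$, and
\[
\tr(\ad A\,\ad A')=d\ip{A,A'}\qquad(A,A'\in\fa).
\]
Define $H\in\fa$ by $\ip{H,A}=\tr\ad A$. Then $\Rc=-dI+D$, where $D$ is the derivation equal to $0$ on $\fa$ and to $D_{\fn}-\ad H$ on $\fn$.
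\end{theorem}

We call such an $S$ a \emph{solvsoliton}, and a \emph{nilsoliton} if $\fa=0$. It is unimodular exactly when $H=0$. Each $\ad Z$ with $Z\in\fn$ raises the eigenvalues of $D_{\fn}$, so every element of $\ad\fs$ has real eigenvalues. The Killing form $B$ equals $dI$ on $\fa$ and vanishes on $\fn$.

Let $\delta_\tau$ be the automorphism of $S$ with differential $e^{\tau D}$, and let $Y$ be the vector field that generates $\delta_\tau$. Then $X=-Y$ solves (\ref{Soliton}). We use this soliton field in Sections~\ref{Linear} and~\ref{Spectra}.

\begin{example}\label{Three}
With the normalizations of \cite{GIK}, the eigenvalues of $D$ are $(1,1,2)$ for $\mathrm{nil}^3$, $(0,2,2)$ for $\mathrm{sol}^3$, and $(1,2,3,4)$ for $\mathrm{nil}^4$. In each case $-Y$ is the vector field used there, with the parameter $\gamma=1/2$ for $\mathrm{sol}^3$.
\end{example}

\section{The linearization in an invariant frame}\label{Linear}

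\subsection{The flow}

Choose an orthonormal basis $(e_k)$ of $\fs$, made of a basis of $\fa$ and of joint eigenvectors of $D_{\fn}$ and $\ad\fa$ in $\fn$. Write $De_k=d_ke_k$ and $[e_i,e_j]=c_{ij}^ke_k$. In this left-invariant frame, a tensor field is a function with values in the symmetric matrices, and vector fields act on it entry by entry. One has $\nabla_{e_k}h=e_kh+\Gamma_kh$, where $\Gamma_kh$ is the commutator with $h$ of the skew matrix whose $(i,l)$ entry is
\begin{equation}\label{Koszul}
\ip{\nabla_{e_k}e_l,e_i}=\tfrac12\bigl(c_{kl}^i-c_{li}^k-c_{ki}^l\bigr).
\end{equation}
Thus $\Gamma_k$ is skew, $\Gamma_k=0$ for $e_k\in\fa$, and $\sum\nabla_{e_k}e_k=H$.

Let $(\mathring Rh)_{ij}=R_{ipqj}h^{pq}$. Then
\[
\Delta_\ell h=\Delta h+2\mathring Rh+\alpha h-Dh-hD,\qquad
\mathcal{L}_Yh=Yh+Dh+hD.
\]
In terms of the constant symmetric operator $V=-\sum\Gamma_k^2-2\mathring R$, it follows that
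\begin{equation}\label{P}
L=P+Y,\qquad P=\sum e_k^2-H+2\sum\Gamma_ke_k-V .
\end{equation}

Put $E_k(\tau)=e^{d_k\tau}e_k$, and let $P_\tau$ be the result of replacing each $e_k$ in $P$ by $E_k(\tau)$. Let $U(\tau,\sigma)$ be the solution operator of $\partial_\tau u=P_\tau u$ from time $\sigma$ to time $\tau$. Since $e_k(u\circ\delta_\tau)=(E_k(\tau)u)\circ\delta_\tau$, we have
\begin{equation}\label{Factor}
e^{\tau L}h=(U(\tau,0)h)\circ\delta_\tau .
\end{equation}
For the same reason, the equation $\partial_\tau u=P_\tau u$ is preserved by
\begin{equation}\label{Symmetry}
u(x,\tau)\longmapsto u(x_0\delta_\sigma(x),\tau+\sigma)\qquad(x_0\in S,\ \sigma\in\R).
\end{equation}

Each $\beta\in\fa^*$ defines a $\delta_\tau$-invariant homomorphism $\beta:S\to\R$. For an operator $T$, let $\|T\|_\beta$ be the norm of $e^{-\beta}Te^{\beta}$ on $L^\infty$. The operators $e^{-\beta}P_\tau e^\beta$ are left invariant, and their heat equation is again preserved by (\ref{Symmetry}). For $0<\tau-\sigma\leq1$, one has
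\begin{equation}\label{Short}
\|U(\tau,\sigma)\|_\beta+\sqrt{\tau-\sigma}\,\Bigl(\|E_k(\tau)U(\tau,\sigma)\|_\beta+\|U(\tau,\sigma)E_k(\sigma)\|_\beta\Bigr)\leq C_\beta .
\end{equation}
Indeed, (\ref{Symmetry}) reduces this to $\sigma=0$. Kato's inequality and the scalar heat kernel bounds in \cite[Chapter~26]{Chow} then give a Gaussian bound for the kernel of $U$. Interior estimates for the equation and its adjoint extend that bound to first derivatives in either variable.

\subsection{The quadratic form}

In this subsection $S$ is unimodular. Let $\mu$ denote its Lie bracket. For a symmetric matrix $h$, define $\nu=\pi(h)\mu$ and $w\in\fs$ by
\[
\nu(x,y)=h[x,y]-[hx,y]-[x,hy],\qquad \ip{w,x}=\tr(h\ad x).
\]
Norms of tensors are sums over all ordered indices.

\begin{lemma}\label{V}
One has $\ip{Vh,h}=\frac12|\nu|^2+\tr(Bh^2)+2|w|^2$. In particular, $V\geq0$ and $VD=0$.
\end{lemma}

\begin{proof}
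The Ricci curvature of a unimodular group satisfies
\begin{equation}\label{Moment}
\tr(\Rc h)=\tfrac14\ip{\pi(h)\mu,\mu}-\tfrac12\tr(Bh).
\end{equation}
(See \cite{Lauret11}.) The metric $g(e^{th}\cdot,\cdot)$ is isometric to $g$ with the bracket $\mu_t=e^{t\pi(h)/2}\mu$. So its Ricci endomorphism obeys
\[
\tr(\Rc_th)=\tfrac14\ip{\pi(h)\mu_t,\mu_t}-\tfrac12\tr(e^{-th}Bh).
\]
Twice the derivative of this at $t=0$ is $\frac12|\nu|^2+\tr(Bh^2)$.

On the other hand, the invariant tensor $h$ has constant trace and divergence $w$. By the first variation formula for Ricci curvature, twice that derivative is also
\[
-\ip{\Delta_\ell h,h}+\ip{\mathcal{L}_wg,h}-2\tr(\Rc h^2)=\ip{Vh,h}-2|w|^2 .
\]
This proves the formula.

For $h=D$, we have $\nu=0$, $BD=0$, and $\tr(D\ad x)=0$ for $x\in\fn$. For $A\in\fa$, formula (\ref{Moment}) applied to $\fn$ gives $\tr(\Rc_{\fn}\ad A)=0$. Hence
\begin{equation}\label{Orth}
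\tr(D\ad A)=d\tr\ad A-\tr(\ad H\ad A)=0 ,
\end{equation}
and so $w=0$. Note that $\tr(D\ad x)=0$ holds for all $x\in\fs$ by this argument even if $H\neq0$.
\end{proof}

Now let the $e_k$ act as skew-symmetric operators on a real inner product space $\mathcal H$, with $[e_i,e_j]=c_{ij}^ke_k$. For a symmetric matrix $h$ with entries in $\mathcal H$, set $Q(h)=-\ip{Ph,h}$. Define $J_k$ by $\ip{J_kx,y}=\ip{e_k,[x,y]}$, and put
\[
M(e_k,e_i)=J_khe_i-J_ihe_k,\qquad \Theta_{kij}=e_kh_{ij}-e_ih_{kj},\qquad \vartheta_j=\sum_ke_kh_{kj}.
\]
The next identity is an analog, in the invariant frame, of Koiso's Bochner formula \cite{Koiso}.

\begin{lemma}\label{Bochner}
One has
\[
Q(h)=\tfrac12\bigl|\Theta-\nu-\tfrac12M\bigr|^2+\bigl|\vartheta+\tfrac32w\bigr|^2-\tfrac14\bigl(\tfrac12|M|^2+|w|^2\bigr).
\]
\end{lemma}

\begin{proof}
Summing over repeated indices, let
\[
I_1=\ip{e_kh_{ij},c_{kl}^ih_{lj}},\qquad I_2=\ip{e_kh_{ij},c_{li}^kh_{lj}},\qquad I_3=\ip{e_kh_{ij},c_{li}^jh_{kl}}.
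\]
Skew symmetry of $e_k$ gives $\ip{e_kh_{ij},c_{ki}^lh_{lj}}=-I_1$ and $I_3=-\ip{\vartheta,w}$. With the commutation relations, it also gives $\ip{e_kh_{ij},e_ih_{kj}}=|\vartheta|^2+I_2$. By (\ref{Koszul}), therefore,
\begin{align*}
Q(h)&=\sum|e_kh|^2+4I_1-2I_2+\ip{Vh,h}\\
&=\tfrac12|\Theta|^2+|\vartheta|^2+4I_1-I_2+\ip{Vh,h}.
\end{align*}
In components,
\[
\nu_{kij}=c_{ki}^lh_{lj}-c_{li}^jh_{kl}-c_{kl}^jh_{li},\qquad M_{kij}=c_{lj}^kh_{li}-c_{lj}^ih_{lk}.
\]
So $\ip{\Theta,\nu}=-4I_1-2I_3$ and $\ip{\Theta,M}=2I_2-2I_3$, whence
\[
4I_1-I_2=-\ip{\Theta,\nu+\tfrac12M}+3\ip{\vartheta,w}.
\]
Complete the squares and use Lemma~\ref{V}. This yields the asserted formula, plus the term $\tr(Bh^2)-\frac12\ip{\nu,M}$. That term vanishes, because $\nu(e_i,\cdot)=[h,\ad e_i]-\ad(he_i)$ and so
\[
\tfrac12\ip{\nu,M}=-\tr\bigl(\ad(he_i)\circ\nu(e_i,\cdot)\bigr)
=\tr(Bh^2)-h_{ij}\tr\bigl(h[\ad e_i,\ad e_j]\bigr)=\tr(Bh^2).\qedhere
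\]
\end{proof}

\begin{proposition}\label{Quarter}
If $\fn$ is abelian, then $Q(h)\geq-\frac d4|h|^2$.
\end{proposition}

\begin{proof}
It suffices to show that $\frac12|M|^2+|w|^2\leq d|h|^2$ for real symmetric matrices $h$. Let $i,j$ range over the basis of $\fn$, and write $[A,e_i]=\ip{\rho_i,A}e_i$ with $\rho_i\in\fa$. Theorem~\ref{Structure} says that $\sum\rho_i\otimes\rho_i=dI$. It follows that $|\sum x_i\rho_i|^2\leq d\sum x_i^2$ for all real $x_i$.

Write $hA=bA+\sum\ip{q_j,A}e_j$ and $he_i=q_i+\sum h_{ij}e_j$, with $bA,q_i\in\fa$. We have $J_iA=\ip{\rho_i,A}e_i$ and $J_ie_j=-\delta_{ij}\rho_i$, while $J_k=0$ for $e_k\in\fa$. So $M$ vanishes on $\fa\times\fa$, and
\begin{align*}
M(e_i,A)&=\ip{\rho_i,bA}e_i-\ip{q_i,A}\rho_i,\\
M(e_i,e_j)&=\ip{\rho_i,q_j}e_i-\ip{\rho_j,q_i}e_j-h_{ij}(\rho_i-\rho_j),\\
w&=\sum h_{ii}\rho_i-\sum\ip{\rho_i,q_i}e_i .
\end{align*}
Hence $\frac12|M|^2+|w|^2$ equals
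\[
d|b|^2+\sum(d+|\rho_i|^2)|q_i|^2+\sum_{i<j}h_{ij}^2|\rho_i-\rho_j|^2+\Bigl|\sum h_{ii}\rho_i\Bigr|^2 .
\]
Since $|\rho_i|^2\leq d$ and $|\rho_i-\rho_j|^2\leq2d$, this is at most $d|h|^2$.
\end{proof}

\begin{remark}\label{Energy}
On $L^2(S)$, one has $\re(Lh,h)=-Q(h)-\frac12\tr D\,\|h\|^2$. For $\mathrm{nil}^3$, with $[e_1,e_2]=e_3$, one finds
\[
\tfrac12|M|^2+|w|^2=h_{11}^2+2h_{12}^2+h_{22}^2+h_{13}^2+h_{23}^2\leq|h|^2 .
\]
So $\re(Lh,h)\leq-\frac74\|h\|^2$. To see that $\frac74$ is optimal, take $h=fh_+$, where $h_+$ is a unit trace-free complex tensor on the span of $e_1,e_2$ with $\Gamma_3h_+=\ii h_+$. Then $Q(h)=\sum\|e_kf\|^2+2\re(e_3f,\ii f)$. At the central frequency $e_3=\ii\xi$, the spectrum of $-e_1^2-e_2^2$ begins at $|\xi|$, and $|\xi|+\xi^2+2\xi=-\frac14$ for $\xi=-\frac12$.
\end{remark}

\section{Spectral bounds}\label{Spectra}

\subsection{A half-plane of spectrum}

Let $v_0$ be the least eigenvalue of $V$. If $S$ is unimodular, then $D\neq0$, and $v_0=0$ by Lemma~\ref{V}.

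\begin{proposition}\label{Half}
For every solvsoliton with $D\neq0$ and every $1\leq p\leq\infty$, the spectrum $\operatorname{spec}_p(L)$ contains the half-plane
\[
\re\lambda\leq-\frac{\tr D}{p}-\frac1p\Bigl(1-\frac1p\Bigr)|H|^2-v_0 .
\]
\end{proposition}

\begin{proof}
We construct approximate eigenvectors in $C_0^\infty$. For a cutoff $\chi$ and large $R$, the functions $x^{-1/p+\ii t}\chi(R^{-1}\log x)$ show that each point of $-1/p+\ii\R$ is an approximate eigenvalue of $x\partial_x$ on $L^p(\R)$. Take products of such functions. Then each point of $-\frac1p\sum d_k+\ii\R$ is an approximate eigenvalue of any nonzero field $\sum d_kx_k\partial_k$.

Suppose first that $\fa\neq0$. Write points of $S$ as $y\exp a$, with $y\in N=\exp\fn$ and $a\in\fa$. The volume form is $e^{-\ip{H,a}}dy\,da$, and $Y=\sum d_ky_k\partial_k$ in exponential coordinates on $N$. Let $\Psi\in C_0^\infty(N)$ be an approximate eigenfunction of $Y$. Let $\Psi_R$ be its composition with the automorphism of $N$ whose differential is $e^{-RD_{\fn}}$. That automorphism preserves $Y$, so $\Psi_R$ is an equally good approximate eigenfunction. As $R\to\infty$, its left-invariant derivatives on $N$ are $o(\|\Psi_R\|_p)$ in $L^p$.

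If $Vh_0=v_0h_0$ and $G\in C_0^\infty(\fa)$, then (\ref{P}) gives
\[
L(\Psi_RGh_0)=(Y\Psi_R)Gh_0+\Psi_R\,(\Delta_{\fa}G-\partial_HG-v_0G)h_0+o(\|\Psi_R\|_p).
\]
Choose $G$ to be $e^{\ip{H,a}/p+\ii\ip{\xi,a}}$ times a slowly varying cutoff. This is an approximate eigenfunction of $\Delta_{\fa}-\partial_H$, and the eigenvalue has real part $-\frac1p(1-\frac1p)|H|^2-|\xi|^2$. Since $\xi\in\fa$ is arbitrary, the claim follows.

Now suppose that $\fa=0$, and let $d_1>0$ be the least eigenvalue of $D$. Then $e_1^\perp$ is an ideal. Write points of $S$ as $\exp(te_1)y$ with $y\in\exp(e_1^\perp)$. On tensor fields $G(t)$, the operator $L$ acts by
\[
L_1G=G''+2\Gamma_1G'-VG+d_1tG' .
\]
Consider the equation
\[
d_1\xi v'=(-\xi^2+2\ii\xi\Gamma_1-V)v,\qquad v(0)=D .
\]
Because $VD=0$ and $V\geq0$, it has an entire power series solution. Taking the inner product with $v$ shows that $v$ has Gaussian decay as $\xi\to+\infty$, and the equation then gives the same for its derivatives. For $\re s>1/p$, put
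\[
G(t)=\int_0^\infty\xi^{s-1}v(\xi)e^{\ii\xi t}\,d\xi .
\]
Then $G\neq0$ and $|G|+|G'|\leq C(1+|t|)^{-\re s}$. Integration by parts gives $L_1G=-d_1sG$. Multiplying by $\chi(t/R)$ yields compactly supported approximate eigenvectors of $L_1$.

This suffices if $n=1$. Otherwise, let $G$ be one of these approximate eigenvectors, let $\Psi(y)$ be an approximate eigenfunction of $\sum_{k>1}d_ky_k\partial_k$, and let $\Psi_R=\Psi\circ\delta_{-R}$. Each $e_k$ maps compactly supported functions of $y$ to such functions, and $e_k\Psi_R=e^{-d_kR}(e_k\Psi)\circ\delta_{-R}$. Hence
\[
L(\Psi_RG)=(Y\Psi_R)G+\Psi_RL_1G+o(\|\Psi_R\|_p).
\]
So the spectrum contains $-d_1s-(\tr D-d_1)/p$ whenever $\re s>1/p$. Since the spectrum is closed, the proof is complete.
\end{proof}

\subsection{Excluding exponential growth}

For the rest of this section, assume that
\begin{equation}\label{Class}
S\text{ is unimodular, and }\fm=[\fa,\fn]\text{ is central in }\fn .
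\end{equation}
Let $\fn_0$ be the centralizer of $\fa$ in $\fn$. Then $\fs$ is the orthogonal direct product of $\fn_0$ and $\fa\ltimes\fm$, and $D=dI$ on $\fm$. So (\ref{Class}) describes the products of a nilsoliton with a unimodular solvsoliton that has abelian nilradical. Either factor may be trivial.

For $e_i\in\fm$, write $[A,e_i]=\rho_i(A)e_i$, where $\rho_i\neq0$. In the coordinates $\exp(\sum x_ie_i)\exp a$ on the second factor, we have $e_i=e^{\rho_i(a)}\partial_i$, and $\partial_i$ generates left translations. Let $\varrho=\max|\rho_i|$, with $\varrho=0$ if $\fa=0$. Then
\begin{equation}\label{Strict}
\varrho^2<d .
\end{equation}
Indeed, $d|\rho_i|^2=\sum_j\ip{\rho_j,\rho_i}^2$, and some term with $j\neq i$ is nonzero because $\sum\rho_j=0$.

The next proof extracts a single Fourier mode from a bounded solution, in the spirit of Beurling \cite{Beurling}. It then estimates that mode with an exponential weight, as in Davies' method \cite{Davies}.

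\begin{lemma}\label{Liouville}
If $4\varrho|\beta|<d-\varrho^2$ and $\kappa>|\beta|^2$, then $\|U(\tau,0)\|_\beta\leq Ce^{\kappa\tau}$ for all $\tau\geq0$.
\end{lemma}

\begin{proof}
Suppose not. In this proof, a \emph{solution} is a solution of $\partial_\tau u=e^{-\beta}P_\tau e^\beta u$. Call a solution \emph{ancient} if it is defined on $S\times(-\infty,0]$, is not identically zero, and satisfies $|u|\leq Ce^{\kappa\tau}$.

Suppose that at a point $(x_0,\sigma)$, the function $e^{-\kappa\tau}|u|$ is positive and at least half of its supremum over $\tau\leq\sigma$. We \emph{recenter} $u$ there by setting
\[
\tilde u(x,\tau)=u(x_0\delta_\sigma(x),\tau+\sigma)/|u(x_0,\sigma)| .
\]
Then $|\tilde u(e,0)|=1$, and $|\tilde u|\leq2e^{\kappa\tau}$ for $\tau\leq0$. By interior estimates, any sequence of recentered solutions whose initial times tend to $-\infty$ subconverges smoothly on compact sets to an ancient solution.

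\emph{Step 1. An ancient solution exists.} By assumption, there are solutions $u_j$ with $|u_j(\cdot,0)|\leq1$ and times $t_j$ such that the supremum of $e^{-\kappa\tau}|u_j|$ over $S\times[0,t_j]$ tends to infinity. Recenter where at least half of that supremum is attained. The corresponding times tend to infinity by (\ref{Short}), so we may pass to a limit.

\emph{Step 2. Some ancient solution is invariant under $\exp\fn_0$.} Order the basis of $\fn_0$ so that $d_1\geq d_2\geq\cdots$. The span $\mathfrak k$ of $e_1,\ldots,e_{k-1}$ is a $D$-invariant ideal, and $[\fs,e_k]\subset\mathfrak k$. Suppose $u$ is ancient and invariant under $\exp\mathfrak k$. Then left and right translation by $\exp(te_k)$ have the same effect on $u$. Put
\[
u'(x,\tau)=\int\psi(t)\,u(\exp(te_k)x,\tau)\,dt,
\]
where $\hat\psi\in C_0^\infty(\R)$. Taking $\psi$ from an approximate identity, we arrange that $u'\neq0$. Then $u'$ is ancient, and Bernstein's inequality gives $\|e_ku'(\tau)\|_\infty\leq C\|u'(\tau)\|_\infty$ for all $\tau$.

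By forward uniqueness, $u'$ does not vanish identically on $S\times(-\infty,-j]$. So we can recenter it at a time $\sigma_j\leq-j$. The result satisfies $|e_k\tilde u_j|\leq2Ce^{d_k\sigma_j}$, which tends to zero because $d_k>0$. The limit is annihilated by $e_1,\ldots,e_k$. Continue by induction on $k$.

\emph{Step 3. We may also arrange that $\partial_iu=\ii\xi_iu$ for all $e_i\in\fm$, with $\xi_i\in\R$.} Suppose this holds for the indices $l<i$. If $\partial_iu=0$, there is nothing to do. Otherwise, for some values of the remaining variables, the Fourier transform of the bounded function $x_i\mapsto u$ has a point $t\neq0$ in its support.

Convolve $u$ in $x_i$ with a Schwartz function whose Fourier transform equals $1$ near $t$ and is supported in $[t-1/j,t+1/j]$. This gives an ancient solution $u_j$, and Bernstein's inequality shows that
\[
\|(\partial_i-\ii t)u_j(\tau)\|_\infty\leq j^{-1}\|u_j(\tau)\|_\infty .
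\]
Recentering multiplies each $\partial_l$ by a constant $r_{j,l}>0$. Thus
\[
\partial_l\tilde u_j=\ii r_{j,l}\xi_l\tilde u_j\quad(l<i),\qquad|(\partial_i-\ii r_{j,i}t)\tilde u_j|\leq2r_{j,i}/j .
\]
At $(e,0)$, we have $|\tilde u_j|=1$, and the derivatives of $\tilde u_j$ are bounded. So $r_{j,l}\xi_l$ and $r_{j,i}$ stay bounded. A subsequential limit has the required property for all $l\leq i$.

\emph{Step 4. No such solution exists.} We now have $e^\beta u=e^{\ii\xi\cdot x}v(a,\tau)$. With $\eta_i=\xi_ie^{\rho_i(a)+d\tau}$, the equation reads
\[
\partial_\tau v=\Delta_{\fa}v-\mathcal Vv,\qquad\mathcal V=|\eta|^2-2\ii\sum\eta_i\Gamma_i+V .
\]
Let $Q_\tau(y)=\int_{\fa}|\nabla y|^2+\ip{\mathcal Vy,y}$. Assume for now that $\xi\neq0$.

We claim that $Q_\tau(y)\geq-\frac d4\|y\|_2^2$. To see this, replace the bracket of $\fn_0$ by zero. That leaves $\Gamma_i$ unchanged for $e_i\in\fm$. It can only decrease $V$, by Lemma~\ref{V}, because the two factors of $\fs$ make orthogonal contributions to $\nu$ and to $w$. Now apply Proposition~\ref{Quarter} on $C_0^\infty(\fa;\mathbb C)$, with $\fa$ acting by differentiation, $e_i\in\fm$ by $\ii\eta_i$, and $\fn_0$ by zero.

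Set $\zeta=\log|\eta|$, so that $|\nabla\zeta|\leq\varrho$ and $\partial_\tau\zeta=d$. Choose functions of $\zeta$ with $\chi_1^2+\chi_2^2=1$ and derivatives $O(1/R)$, such that $\chi_1=1$ for $|\zeta|\leq R$ and $\chi_1=0$ for $|\zeta|\geq2R$. Then
\[
Q_\tau(y)\geq Q_\tau(\chi_1y)+Q_\tau(\chi_2y)-CR^{-2}\|y\|_2^2 .
\]
For large $R$, we have $\mathcal V\geq|\eta|^2-C|\eta|\geq-Ce^{-R}$ on the support of $\chi_2$. So for each $\varepsilon>0$ there is an $R$, independent of $\tau$, such that
\begin{equation}\label{Window}
Q_\tau(y)\geq-\frac d4\int_{|\zeta|\leq2R}|y|^2-\varepsilon\|y\|_2^2 .
\end{equation}

Fix $\varepsilon$ so small that $b=|\beta|+\varepsilon$ satisfies $4\varrho b\leq d-\varrho^2$ and $b^2+\varepsilon<\kappa$. Choose a bounded smooth function $f$ with $-\frac12\leq f'\leq0$ and with $f'=-\frac12$ on $[-2R,2R]$. Put
\[
\Phi=-\beta(a)-\varepsilon\sqrt{1+|a|^2}+f(\zeta),\qquad y=e^\Phi v .
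\]
Then
\begin{equation}\label{Gain}
|\nabla\Phi|^2+\partial_\tau\Phi\leq(b+\varrho|f'|)^2-d|f'|\leq b^2-\tfrac d2|f'| .
\end{equation}
By interior estimates, the left-invariant derivatives of $u$ are bounded on compact time intervals. So $y$, its first two derivatives, and $|\eta|^2y$ decay exponentially in $a$, and we may integrate by parts. By (\ref{Window}) and (\ref{Gain}),
\[
\frac12\frac{d}{d\tau}\|y\|_2^2=-Q_\tau(y)+\int\bigl(|\nabla\Phi|^2+\partial_\tau\Phi\bigr)|y|^2\leq(b^2+\varepsilon)\|y\|_2^2 .
\]
If $\xi=0$, then $Q_\tau\geq0$, and the same inequality holds with $f=0$. This includes the case $\fa=0$.

Finally, $\|y(\tau)\|_2\leq Ce^{\kappa\tau}$ and $\kappa>b^2+\varepsilon$. Integrating from $\tau=-\infty$ gives $y=0$, which is a contradiction.
\end{proof}

\subsection{The sharp estimate}

Lemma~\ref{Liouville} with $\beta=0$ already determines the exponential rate. To obtain a uniform constant, we show that derivatives along $\fn$ are damped.

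\begin{lemma}\label{Damped}
There are $C,c>0$ such that $\|U(s,0)e_k\|_0\leq Cs^{-1/2}e^{-cs}$ for all $s>0$ and all $e_k\in\fn$.
\end{lemma}

\begin{proof}
For $e_k\in\fn_0$, we use downward induction on $d_k$. Differentiating $U(s,\sigma)e_kU(\sigma,0)$ in $\sigma$ gives
\[
U(s,0)e_k=e^{-d_ks}E_k(s)U(s,0)-\int_0^se^{-d_k\sigma}U(s,\sigma)\,[E_k(\sigma),P_\sigma]\,U(\sigma,0)\,d\sigma .
\]
The commutator is a sum of constant matrices times $E_j(\sigma)$ or $E_j(\sigma)E_l(\sigma)$, where $e_j\in\fn_0$ and $d_j>d_k$. The inductive hypothesis and (\ref{Symmetry}) bound $U(s,\sigma)E_j(\sigma)$. For any $\varepsilon>0$, Lemma~\ref{Liouville} and (\ref{Short}) give
\[
\|U(\sigma,0)\|_0+\|E_l(\sigma)U(\sigma,0)\|_0\leq C_\varepsilon\sigma^{-1/2}e^{\varepsilon\sigma}.
\]
Take $\varepsilon=d_k/2$. Since $\int_0^s(s-\sigma)^{-1/2}\sigma^{-1/2}d\sigma=\pi$, the claim follows with a smaller $c$.

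Now let $e_i\in\fm$. By (\ref{Short}), we may assume $s\geq1$. By (\ref{Strict}), we can choose $\theta\in(0,1)$ and $\kappa<\theta d$ so that Lemma~\ref{Liouville} applies with $\beta=\theta\rho_i$. Applying (\ref{Short}) on the last or the first unit of time, we get
\begin{equation}\label{Both}
\|E_i(s)U(s,0)\|_\beta+\|U(s,0)e_i\|_\beta\leq Ce^{\kappa s}.
\end{equation}
Let $|h|\leq1$. Use a cutoff in $a$ to write $h=h_1+h_2$, where $h_1$ is supported in $\{\rho_i\leq sd+1\}$ and $h_2$ in $\{\rho_i\geq sd\}$. The field $\partial_i$ commutes with $U$. So at the identity of $S$,
\[
U(s,0)e_ih=E_i(s)U(s,0)\bigl(e^{\rho_i-sd}h_1\bigr)+U(s,0)e_ih_2 .
\]
Both $|e^{\rho_i-sd}h_1|$ and $|h_2|$ are at most $e^{1+\theta(\rho_i-sd)}$. By (\ref{Both}), the right-hand side is at most $Ce^{(\kappa-\theta d)s}$. Left invariance gives the same bound at every point.
\end{proof}

\begin{theorem}\label{Sharp}
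Let $S$ be a nilsoliton, a unimodular solvsoliton with abelian nilradical, or a product of the two, and let $X=-Y$. Set $\omega_p=\tr D/p$. There is a constant $C$ such that for all $1\leq p\leq\infty$ and $\tau\geq0$,
\[
\operatorname{spec}_p(L)=\{\lambda\in\mathbb C:\re\lambda\leq-\omega_p\},\qquad e^{-\omega_p\tau}\leq\|e^{\tau L}\|_{\X_p\to\X_p}\leq Ce^{-\omega_p\tau}.
\]
Moreover, whenever $\re\lambda>-\omega_p$,
\[
\frac1{\re\lambda+\omega_p}\leq\|(\lambda-L)^{-1}\|_{\X_p\to\X_p}\leq\frac C{\re\lambda+\omega_p}.
\]
For $\mathrm{nil}^3$, $\mathrm{sol}^3$, and $\mathrm{nil}^4$, one has $\omega_2=2$, $2$, and $5$, respectively.
\end{theorem}

\begin{proof}
Let $U_0$ be the solution operator of $\partial_\tau u=\sum E_k(\tau)^2u-Vu$. Then $U_0(\tau,0)$ is $e^{-\tau V}$ times a scalar heat operator. Since $V\geq0$, it is a contraction of $L^\infty$. Recall that $\Gamma_k=0$ for $e_k\in\fa$. So Duhamel's formula reads
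\[
U(\tau,0)=U_0(\tau,0)+2\sum_{e_k\in\fn}\int_0^\tau U(\tau,\sigma)E_k(\sigma)\Gamma_kU_0(\sigma,0)\,d\sigma .
\]
By Lemma~\ref{Damped} and (\ref{Symmetry}), it follows that $\sup_\tau\|U(\tau,0)\|_0<\infty$.

By left invariance, $U(\tau,0)h(x)=\int K_\tau(y)h(xy)\,dy$ for a matrix-valued kernel $K_\tau$. The $L^\infty$ bound implies that $\int|K_\tau|\leq C$. Right translations of a unimodular group preserve $L^p$ norms, so $U(\tau,0)$ is bounded on $\X_p$, uniformly in $\tau$ and $p$. Composition with $\delta_\tau$ multiplies $L^p$ norms by $e^{-\omega_p\tau}$. Thus (\ref{Factor}) gives the upper bound on $e^{\tau L}$.

Taking the Laplace transform yields the resolvent and its upper bound for $\re\lambda>-\omega_p$. By Proposition~\ref{Half}, all other $\lambda$ belong to the spectrum. The two lower bounds follow from this description of the spectrum. The numerical values come from Example~\ref{Three}.
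\end{proof}

\section{Analyticity of the semigroups}\label{Semigroups}

Now let $(\M^n,g,X,\alpha)$ be any homogeneous expanding soliton. Let $W$ be a positive continuous function on $\M^n$, with no condition on its growth. By a \emph{weighted norm} we mean either
\[
\|h\|=\Bigl\|W\sum_{i\leq k}|\nabla^ih|\Bigr\|_{L^p}\qquad\text{or}\qquad\|h\|=\sup_xW(x)\|h\|_{C^{k,\theta}(B(x,r_0))}.
\]
Here $k\geq0$, $1\leq p\leq\infty$, $0<\theta<1$, and $r_0$ is a fixed radius smaller than the injectivity radius. If $e^{\tau L}$ extends from $C_0^\infty$ to an analytic semigroup for such a norm, then there is a constant $C_0$ with
\begin{equation}\label{Analytic}
\|e^{\tau L}h\|+\tau\|Le^{\tau L}h\|\leq C_0\|h\|\qquad(0<\tau\leq1,\ h\in C_0^\infty).
\end{equation}
We will see that (\ref{Analytic}) forces the weight to fall rapidly along $X$, and also limits how fast it can rise along any path. The two effects can be compared around a closed loop.

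\begin{lemma}\label{Loop}
Assume (\ref{Analytic}). Suppose there are isometries $F_j$ and numbers $R_j\to\infty$ such that $F_j^*X/R_j$ converges smoothly on compact sets to a Killing field $K$, with flow $\phi_s$. Then there is a constant $C$ such that
\begin{equation}\label{LoopIneq}
s|K(x)|^2\leq C\int_\gamma|K|
\end{equation}
for all $x$, all $s>0$, and all piecewise smooth paths $\gamma$ from $\phi_s(x)$ to $x$. The integral is with respect to arc length.
\end{lemma}

\begin{proof}
Pull everything back by $F_j$. The resulting operators $L_j$ and weights $W_j$ satisfy (\ref{Analytic}) with the same $C_0$. For a ball $B=B(y,\varepsilon)$, define
\[
m_j(B)=\varepsilon^{-k}\|W_j\|_{L^p(B)}\qquad\text{or}\qquad m_j(B)=\varepsilon^{-k-\theta}\sup_{B(y,r_0+\varepsilon)}W_j ,
\]
according to the type of the norm.

We first compare norms with $m_j$. Let $B_j=B(y_j,\varepsilon_j)$ with $\varepsilon_j\to0$. Rescale normal coordinates at $y_j$ so that $B_j$ becomes the unit ball. Suppose that the components of $h_j$ in a radially parallel orthonormal frame converge to $\varphi I$, smoothly on compact subsets of $\R^n$, with $\varphi\not\equiv0$. Then the following hold for large $j$.
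\begin{enumerate}
\item[(a)] If $h_j$ is supported in $B_j$, then $\|h_j\|\leq C(\varphi)m_j(B_j)$.
\item[(b)] Let $B_j'$ be balls that converge, in these coordinates, to the unit ball about $z$. If $|\partial_1^k\varphi|$ and $|\partial_1^{k+1}\varphi|$ are at least $b>0$ on the closed ball of radius $5$ about $z$, then $\|h_j\|\geq cb\,m_j(B_j')$. Here $c>0$ depends only on $n,k,\theta$.
\end{enumerate}
Both follow from scaling. For (b) in the H\"older case, note that any ball of radius $r_0$ that meets $B_j'$ contains a ball of radius $\varepsilon_j$ on which the lower bounds hold.

We also need suitable initial data. For each $\ell>0$, there is a smooth function $\psi$, supported in the unit ball of $\R^n$, such that
\begin{equation}\label{Runge}
\partial_1^ie^\Delta\psi\geq1\quad\text{on }\{|x|\leq\ell\},\qquad0\leq i\leq k+2 .
\end{equation}
Indeed, suppose a compactly supported distribution $T$ annihilates $e^\Delta\psi$ for all $\psi$ supported in the unit ball. Then the real analytic function $e^\Delta T$ vanishes on that ball, so $T=0$. Hence the functions $e^\Delta\psi$ are dense in $C^\infty(\R^n)$, and we may approximate $2e^{\ell+x_1}$.

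To prove (\ref{LoopIneq}), we may assume $K(x)\neq0$. Let $\sigma=\max\{|K|,\epsilon\}$, where $0<\epsilon<|K(x)|$. For a constant $r$ to be chosen, put
\[
\varepsilon_j(y)=\frac r{R_j\sigma(y)},\qquad B_j(y)=B(y,\varepsilon_j(y)),\qquad m_j(y)=m_j(B_j(y)).
\]
Let $y_j\to y$, and rescale space by $\varepsilon_j(y_j)$ and time by $\varepsilon_j(y_j)^2$. Then the equation $\partial_\tau h=L_jh$ converges to
\[
\partial_th=\Delta h-r\partial_vh,\qquad v=K(y)/\sigma(y),\quad|v|\leq1 .
\]
Take the initial data $\psi g$ in the rescaled coordinates. The solutions are uniformly bounded, by (\ref{Max}). By parabolic estimates and uniqueness of bounded solutions, they converge smoothly on compact sets to $(e^{t\Delta}\psi)(\cdot-rtv)I$. We apply this in two ways.

First let $y_j$ lie on the orbit segment from $x$ to $\phi_s(x)$, where $\sigma=|K(x)|$. Choose the coordinates so that $v$ is the first basis vector, and take $\psi$ from (\ref{Runge}) with $\ell=5$. At $\tau=\varepsilon_j^2$, the tensors $\tau L_je^{\tau L_j}(\psi g)$ converge to
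\[
\bigl(\Delta e^\Delta\psi-r\partial_1e^\Delta\psi\bigr)(\cdot-rv)\,I .
\]
Let $t_j=r^2/(R_j|K(x)|^2)$. Then $B_j(\phi_{t_j}y_j)$ converges to the unit ball about $rv$. So (a), (b), and (\ref{Analytic}) give
\[
c\,(r-C(\psi))\,m_j(\phi_{t_j}y_j)\leq C_0C(\psi)\,m_j(y_j).
\]
Fix $r$ large, depending only on $C_0,n,k,\theta$. By compactness, for all large $j$ and all $y$ on the segment,
\begin{equation}\label{Forward}
m_j(\phi_{t_j}y)\leq\tfrac12m_j(y).
\end{equation}

Next take $\psi$ from (\ref{Runge}) with $\ell=r+6$, and use the bound on $e^{\tau L_j}$ in (\ref{Analytic}). We obtain $C_1>1$, depending only on $C_0,n,k,\theta$, such that
\begin{equation}\label{Back}
m_j(y')\leq C_1m_j(y)\qquad\text{if }\operatorname{dist}(y,y')\leq\varepsilon_j(y).
\end{equation}
This holds for all $y$ in any given compact set, once $j$ is large.

Now travel from $x$ along the orbit, using (\ref{Forward}) exactly $\lfloor s/t_j\rfloor$ times. Then reach $\phi_s(x)$ and return to $x$ along $\gamma$, using (\ref{Back}). This second part takes $(1+o(1))R_jr^{-1}\int_\gamma\sigma$ steps. Since $0<m_j(x)<\infty$, the product of all the factors is at least $1$. Take logarithms, divide by $R_j$, and let $j\to\infty$. The result is
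\[
r^{-2}s|K(x)|^2\log2\leq r^{-1}\log C_1\int_\gamma\sigma .
\]
Letting $\epsilon\to0$ proves the lemma.
\end{proof}

The first assertion of the next lemma is a special case of a theorem of Wolf \cite{Wolf}. We include a short proof.

\begin{lemma}\label{Killing}
Every bounded Killing field on a solvsoliton is left invariant and central in $\fs$. The center of $\fs$ is the sum of the space of parallel vector fields and a subspace of $[\fn,\fn]$.
\end{lemma}

\begin{proof}
The group $S$ acts on the finite-dimensional space of bounded Killing fields, preserving the supremum norm. The closure of its image is compact, connected, and solvable, hence a torus. So the complexified space is spanned by fields $e^{\ii\ell}Z$, where $Z\neq0$ is left invariant and $\ell:S\to\R$ is a homomorphism. The Killing equation says that
\[
\ii\bigl(\ell(x)\ip{Z,y}+\ell(y)\ip{Z,x}\bigr)=\ip{[Z,x],y}+\ip{[Z,y],x}.
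\]
The vector $\ell^\sharp$ is orthogonal to $[\fs,\fs]$. If it is nonzero, then taking $x=y=\ell^\sharp$ gives $\ell(Z)=0$. Taking only $x=\ell^\sharp$ then gives $[Z,\ell^\sharp]=\ii|\ell|^2Z$. This is impossible, since $\ad\ell^\sharp$ has real eigenvalues. So $\ell=0$, and every bounded Killing field $Z$ is left invariant. Then $\ad Z$ is skew with real eigenvalues, hence zero.

The center lies in $\fn$ and is invariant under $D_{\fn}$, hence under $\Rc_{\fn}$. Let $Z$ be a central eigenvector of $\Rc_{\fn}$. By (\ref{Moment}),
\[
\Rc_{\fn}(x,x)=\tfrac14\sum\ip{[e_i,e_j],x}^2-\tfrac12\sum|[x,e_i]|^2,
\]
with sums over the basis of $\fn$. So the eigenvalue is nonnegative. If it is zero, then $Z\perp[\fn,\fn]$. Also $Z\perp[\fa,\fn]$ by symmetry of $\ad\fa$, so $Z$ is parallel by (\ref{Koszul}). If the eigenvalue is positive, then $Z\in[\fn,\fn]$, because $\Rc_{\fn}$ preserves $[\fn,\fn]$ and is nonpositive on its orthogonal complement.
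\end{proof}

\begin{theorem}\label{NotAnalytic}
Let $(\M^n,g)$ be a homogeneous expanding Ricci soliton. The following are equivalent.
\begin{enumerate}
\item For some complete soliton field $X$ and some weighted norm, the semigroup $e^{\tau L}$ satisfies (\ref{Analytic}).
\item $(\M^n,g)$ is the product of an Einstein manifold and a Euclidean space, either of which may be a point.
\end{enumerate}
If (2) holds, then $X$ can be chosen so that $e^{\tau L}$ is analytic on a weighted $L^2$ space. If (2) fails, as it does for every nonflat unimodular solvsoliton and in particular for $\mathrm{nil}^3$, $\mathrm{sol}^3$, and $\mathrm{nil}^4$, then $e^{\tau L}$ is not analytic for any weighted norm.
\end{theorem}

\begin{proof}
Assume (2). Take $X=\operatorname{grad}(-\alpha|x|^2/4)$, where $x$ is the Euclidean variable. Then $L=\Delta-\nabla_X+2\mathring R$ is symmetric and bounded above on $L^2(e^{\alpha|x|^2/4}d\mu)$. Its Friedrichs extension generates an analytic semigroup. That semigroup is the limit of the Dirichlet semigroups of an exhaustion, which obey (\ref{Max}). So it agrees with $e^{\tau L}$ on $C_0^\infty$.

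Assume (1). By Theorem~\ref{Structure} and Lemma~\ref{Killing}, the parallel fields form a central subalgebra. It is orthogonal to the derived algebra, since the dual $1$-forms are closed. Splitting it off, we write $\M^n=S\times\R^m$, where $S$ is a solvsoliton with no parallel fields. The center of $\fs$ then lies in $[\fn,\fn]$. Since $\R^m$ is the Euclidean de Rham factor, Killing fields of $\M^n$ are sums of Killing fields of the factors. Any two solutions $X$ of (\ref{Soliton}) differ by a Killing field, so $X$ splits too. Let $X_S$ be its component on $S$. For each left translation $F$ of $S$, the difference $F^*X-X$ is a Killing field of $S$.

We claim that these differences form a bounded set. If not, choose $F_j$ such that the norms $R_j$ of $F_j^*X-X$, in the finite-dimensional space of Killing fields, tend to infinity. Along a subsequence, $F_j^*X/R_j$ converges to a nonzero Killing field $K$ of $S$. So Lemma~\ref{Loop} applies.

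Fix $x$ with $K(x)\neq0$. Given any $y$, join $\phi_s(y)$ to $y$ as follows: go to $\phi_s(x)$ along the image of a fixed path from $y$ to $x$, follow the orbit back to $x$, and return along the fixed path. Then (\ref{LoopIneq}) gives
\[
s|K(y)|^2\leq C\bigl(s|K(x)|^2+C(x,y)\bigr).
\]
Letting $s\to\infty$ shows that $K$ is bounded. By Lemma~\ref{Killing}, $K$ is a central element of $[\fn,\fn]$, and $|K|$ is constant. One-parameter subgroups of the commutator subgroup of a nilpotent group are distorted: $\operatorname{dist}(e,\exp sK)=O(\sqrt s)$. So (\ref{LoopIneq}) gives $s\leq C\sqrt s$ for large $s$. This contradiction proves the claim.

Hence the orbit of $X_S$ under left translations is bounded in a finite-dimensional affine space of solutions of (\ref{Soliton}) on $S$. The barycenter of its closed convex hull is a left-invariant solution $Z$. For this field, (\ref{Soliton}) says that $2D=\ad Z+(\ad Z)^*$. By (\ref{Orth}) and the note following it,
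\[
\tr D^2=\tr(D\ad Z)=0 .
\]
So $D=0$, and $S$ is Einstein.

Finally, a unimodular solvsoliton without parallel fields has $D\neq0$ unless it is a point. Hence (2) fails for every nonflat unimodular solvsoliton.
\end{proof}

\section{Directions for further research}\label{Open}

Theorem~\ref{NotAnalytic} covers all homogeneous expanding solitons, but Theorem~\ref{Sharp} does not. We expect the centrality hypothesis in (\ref{Class}) to be unnecessary.

\begin{conjecture}
For every unimodular solvsoliton and every $1\leq p\leq\infty$, one has $\operatorname{spec}_p(L)=\{\re\lambda\leq-\tr D/p\}$.
\end{conjecture}

Proposition~\ref{Half} proves that the spectrum contains this half-plane. Our proof of the other inclusion uses centrality to reduce to a single Fourier mode, and to balance the loss $d/4$ in Proposition~\ref{Quarter} against the gain in (\ref{Gain}). For a general nilradical, the available gain depends on eigenvalues of $D$ that can be much smaller than $d$. So one would need a correspondingly sharper consequence of Lemma~\ref{Bochner} for tensors invariant under a subgroup of the nilradical. The exact spectral bound for non-unimodular solvsolitons is also left open here.

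\end{document}
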